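\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{center}\Large\bf
The Riemann hypothesis for extremal even weight enumerators\\
with an arbitrary real parameter
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the real numbers $q>1$ for which the extremal even weight
enumerators, invariant or anti-invariant under the MacWilliams transform with
parameter $q$, satisfy the Riemann hypothesis for Duursma's zeta function. It
holds for all lengths if $q=1/\cos^2(\pi/k)$ with an integer $k\ge3$. For every
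other $q$ at most two zeros lie off the critical circle, and for all large
lengths exactly two do. These two are real and tend exponentially fast to $1$
and $1/q$. This answers a question raised by K.~Chinen. The proof writes the
zeta polynomial as a Beta transform and derives moment conditions of
Jacobi-Pi\~neiro type from a Mellin transform.
\end{abstract}

\section{Introduction}

Zeta polynomials of codes were introduced by Duursma \cite{D1,D2}. They encode a
weight enumerator in such a way that the MacWilliams identity becomes the
functional equation known from curves over finite fields. The construction uses
only the enumerator, so it also makes sense when there is no code. Throughout
this paper $q>1$ is a real number.

Consider a homogeneous polynomial
\begin{equation}\label{W}
W(x,y)=x^n+\sum_{j=d}^nA_jx^{n-j}y^j,\qquad A_d\ne0,\quad d\ge1 .
\end{equation}
We call $W$ an \emph{even enumerator} of length $n$, distance $d$ and sign
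$\eps=\pm1$ if
\begin{equation}\label{sym}
W(x,-y)=W(x,y),\qquad
W\left(\frac{x+(q-1)y}{\sqrt q},\frac{x-y}{\sqrt q}\right)=\eps\,W(x,y).
\end{equation}
For $\eps=1$ and $q=2,4$ this includes the weight enumerators of self-dual codes
of Types I and IV. For $\eps=-1$ one speaks of \emph{formal} weight enumerators
divisible by two \cite{Oz,Ch2}. An even enumerator is \emph{extremal} if its
distance is maximal for the given $q$, $n$ and $\eps$. Its \emph{zeta
polynomial} is the unique polynomial $P$ of degree at most $n-d$ with
\begin{equation}\label{zeta}
[T^{n-d}]\ \frac{P(T)}{(1-T)(1-qT)}\bigl(y(1-T)+xT\bigr)^n=\frac{W(x,y)-x^n}{q-1},
\end{equation}
where $[T^j]$ denotes a Taylor coefficient. The \emph{Riemann hypothesis} for $W$
states that all zeros of $P$ lie on the \emph{critical circle} $|T|=q^{-1/2}$.

Duursma asked whether extremality implies the Riemann hypothesis
\cite[Open Problem 4.2]{D3}. He proved this for Type IV and $n\equiv0\pmod6$,
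where $P$ reduces to an ultraspherical polynomial \cite{D4}, and Okuda added
$n\equiv4\pmod6$ \cite{Ok}. Chinen extended the question to formal weight
enumerators \cite{Ch1} and to real $q$ \cite{Ch2,Ch3}. He found nontrivial even
enumerators for
\[
q=4,\quad 2,\quad \tfrac43,\quad 6\pm2\sqrt5,\quad 4\pm2\sqrt2,\quad
2\pm\tfrac25\sqrt5,\quad 8\pm4\sqrt3 ,
\]
and Yamagishi related such values to Chebyshev polynomials \cite{Y}. In the
examples of \cite{Ch2} the Riemann hypothesis holds for the first three values
and for the lower signs, but it fails for the upper signs. Chinen therefore
asked how the two properties are related. The cases $q=2,4,\frac43$ are studied
further in \cite{Ch4}, and enumerators of small genus in \cite{CI}.

We answer this question for all $q>1$ and both signs. Theorem~\ref{main} shows
that at most two zeros of $P$ can lie off the critical circle, and that none does
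if
\begin{equation}\label{good}
q=\frac1{\cos^2(\pi/k)},\qquad k=3,4,5,\ldots .
\end{equation}
Theorem~\ref{fail} shows that for every other $q$, and every large length,
exactly two zeros lie off the circle. So \eqref{good} is necessary and sufficient
for all extremal even enumerators to satisfy the Riemann hypothesis.

Our use of an integral transform is loosely inspired by Beckermann, Coussement and Van Assche \cite{BCV}, who
built on a formula of Koornwinder \cite{Ko}. They apply one integral transform,
with a kernel common to all weights, to the Jacobi-Pi\~neiro polynomials. Beta
integrals show that it turns powers into Pochhammer symbols. Multiple
orthogonality is carried across the transform, and analytic continuation removes
the convergence restrictions. Our transform has a power kernel in place of
their hypergeometric one. Their theorems are not needed.

In Subsections~\ref{ss:even} and \ref{ss:zeta} we describe the extremal
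enumerators and recall the basic properties of $P$. In
Subsection~\ref{ss:beta} we express $P$ through a Beta transform $G$ of $W$,
which is the same for all algebraically conjugate values of $q$. Its Mellin
transform, computed in Subsection~\ref{ss:mom}, gives the moment conditions
\eqref{moments}, on which everything else depends. We use them in
Subsection~\ref{ss:circle} to count zeros on the circle, and we locate the two
remaining zeros in Subsection~\ref{ss:exc}. Section~\ref{s:cases} returns to
Chinen's families.

\section{Extremal enumerators and zeta polynomials}

\subsection{Even enumerators}\label{ss:even}

Write $q=1/\cos^2\vp$ with $0<\vp<\pi/2$, and put $\zeta=e^{i\vp}$. In the
variables $X=x+iy\tan\vp$ and $Y=x-iy\tan\vp$ we write
\[
W=\sum_{j=0}^nw_jX^{n-j}Y^j,\qquad w(u)=\sum_{j=0}^nw_ju^j .
\]
The following description is elementary dihedral invariant theory; compare
\cite{MS,Y}.

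\begin{theorem}\label{structure}
{\rm(a)} Let $\vp=\pi a/k$ with coprime integers $1\le a<k/2$. The extremal even
enumerators correspond one-to-one to the pairs of integers $(L,v)\ne(0,0)$ with
$L\ge0$ and $0\le v<k$. Here $n=kL+2v$ and $\eps=(-1)^{aL}$, and $w$ is the
unique linear combination of $u^v,u^{v+k},\ldots,u^{v+kL}$ with
\begin{equation}\label{interp}
w(u)=\Bigl(\frac{1+u}2\Bigr)^n+O\bigl((u-1)^{L+1}\bigr),\qquad u\to1 .
\end{equation}
In particular $w$ is real and does not depend on $a$.

{\rm(b)} If $\vp/\pi$ is irrational, the only even enumerators are
$(x^2+(q-1)y^2)^v$, $v\ge1$. Then $n=2v$, $\eps=1$, $w(u)=u^v$, and we put $L=0$.
\end{theorem}

\begin{proof}
The two substitutions in \eqref{sym} send $(X,Y)$ to $(Y,X)$ and to
$(\zeta Y,\zeta^{-1}X)$. Hence \eqref{sym} means that $w_j=w_{n-j}$, and that
$w_j=0$ outside
\[
\Lambda=\{0\le j\le n:\ \zeta^{n-2j}=\eps\}.
\]
In case (b) this set is empty or equal to $\{n/2\}$.

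In case (a), $\zeta^2$ is a primitive $k$th root of unity. A nonempty $\Lambda$
is then the part of a residue class modulo $k$ that lies in $[0,n]$, and it is
symmetric about $n/2$. So $\Lambda=\{v,v+k,\ldots,v+kL\}$ with $n$ and $\eps$ as
stated, and every pair $(L,v)$ occurs.

For $X=1$, $Y=u$ we have $x=(1+u)/2$, and $y$ is a nonzero multiple of $u-1$.
Thus $W=x^n+O(y^{L+1})$ is equivalent to \eqref{interp}. This is a Vandermonde
system for the $L+1$ unknowns $w_j$, $j\in\Lambda$. Its solution is real, and it
is symmetric by uniqueness. It is the only enumerator with $d\ge L+1$, hence the
only extremal one.
\end{proof}

From now on $W$ is extremal. We put $\chi=1$ if $L$ is even and $\chi=0$ if $L$
is odd. In both cases of Theorem~\ref{structure}, $W$ has real coefficients and
\begin{equation}\label{facts}
\eps=\zeta^{n-2v}=\zeta^{2v-n},\qquad w(\zeta^2u)=\zeta^{2v}w(u),\qquad
d\ge L+1+\chi ,
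\end{equation}
the last because $d$ is even.

\subsection{The zeta polynomial}\label{ss:zeta}

Define $\beta_j$ by $W=\sum_j\binom nj\beta_j(x-y)^{n-j}y^j$. The degree and the
functional equation below are known \cite{D2,Ch1}. We include the proof because
we need \eqref{Z}.

\begin{theorem}\label{basic}
The polynomial $P$ has degree $2g:=n+2-2d$, it satisfies $P(1)=1$ and
$P(T)=\eps(\sqrt q\,T)^{2g}P(1/(qT))$, and
\begin{equation}\label{Z}
\frac{(q-1)T^dP(T)}{(1-T)(1-qT)}
=\sum_{j=0}^n\beta_jT^j-\frac1{1-T}+\frac{\eps q^{n/2+1}T^{n+1}}{1-qT}.
\end{equation}
\end{theorem}

\begin{proof}
Let $Z(T)$ be the right-hand side of \eqref{Z}. Its Taylor coefficients are
$\beta_j-1$ for $j\le n$ and $\eps q^{j-n/2}-1$ for $j>n$. By \eqref{W} we have
$\beta_j=1$ for $j<d$ and $\beta_d-1=A_d/\binom nd$. By \eqref{sym} we have
$\beta_{n-j}=\eps q^{n/2-j}\beta_j$, so $\beta_j=\eps q^{j-n/2}$ for $j>n-d$.

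Therefore $(1-T)(1-qT)Z(T)=(q-1)T^d\tilde P(T)$, where $\tilde P$ is a polynomial
of degree at most $n+2-2d\le n-d$ with $\tilde P(0)\neq0$. Comparing the
coefficients of $(x-y)^{n-j}y^j$ shows that $\tilde P$ satisfies \eqref{zeta}.
So $\tilde P=P$. The residue at $T=1$ gives $P(1)=1$. The symmetry of the
$\beta_j$ gives $Z(T)=\eps q^{n/2}T^nZ(1/(qT))$, which is the functional
equation. As $P(0)\ne0$, the degree is exactly $2g$.
\end{proof}

\subsection{The zeta polynomial as a Beta transform}\label{ss:beta}

For $t\notin[1,\infty)$ define
\[
I(t)=(n+1)\int_1^\infty\frac{w(u)\,du}{(u-t)^{n+2}},\qquad
G(t)=I(t)-\frac2{(1+t)(1-t)^{n+1}} .
\]
By the Beta integral, the transform $w\mapsto I$ sends $(u-1)^j$ to
$\binom nj^{-1}(1-t)^{j-n-1}$ for $0\le j\le n$. Hence $G$ is rational, and
\begin{equation}\label{G}
G(t)=\sum_{j=1}^{n+1}\frac{\alpha_j}{(1-t)^j}-\frac{2^{-n}}{1+t}
\end{equation}
with real $\alpha_j$. In case (a) of Theorem~\ref{structure}, $G$ does not depend
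on $a$. We put
\begin{equation}\label{Psi}
\Psi(p)=\frac{\zeta^{v+1}G(\zeta p)-\bar\zeta^{\,v+1}G(\bar\zeta p)}{2i},\qquad
T(p)=\frac1{\sqrt q}\,\frac{p-\zeta}{\zeta p-1}.
\end{equation}
The function $\Psi$ is real on the real line, and $T(p)$ maps
$\mathbb R\cup\{\infty\}$ bijectively onto the critical circle.

\begin{theorem}\label{transform}
There is a constant $C\ne0$ such that
\begin{equation}\label{factor}
\Psi(p)=\frac{C\,(p-\bar\zeta)^{2g}\,P(T(p))}
{(p^2-2p\cos\vp+1)^{n+1-d}\,(p^2+2p\cos\vp+1)} .
\end{equation}
Moreover $\Psi(1/p)=\eps(-1)^np^{n+2}\Psi(p)$.
\end{theorem}

\begin{proof}
Another Beta integral gives
\begin{equation}\label{chord}
\sum_{j=0}^n\beta_jT^j=(n+1)\int_0^1W(1-r+rT,\,rT)\,dr .
\end{equation}
Put $z=\sqrt q\,T$ and $t=(1-\bar\zeta z)/(1-\zeta z)$. Then $T=T(p)$ for
$p=\zeta t$. All identities below are rational in $z$, so we may take $z$
generic.

On the segment in \eqref{chord} we have $X=1-r+r\zeta z$ and
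$Y=1-r+r\bar\zeta z$, so that $Y-tX=1-t$. The substitution $u=Y/X$ gives
$X=(1-t)/(u-t)$ and turns \eqref{chord} into
\[
\frac{(1-t)^{n+1}}{1-\zeta z}\,(n+1)\int_1^{\zeta^{-2}}\frac{w(u)\,du}{(u-t)^{n+2}}
=\frac{(1-t)^{n+1}}{1-\zeta z}\Bigl(I(t)-\zeta^{2v+2}I(\zeta^2t)\Bigr).
\]
Here we used \eqref{facts} and the fact that the integrand has a rational
primitive vanishing at infinity. Direct calculation gives
\[
(1-\zeta z)(1+t)=2(1-T),\qquad
(1-\zeta z)(1+\zeta^2t)=\frac{2\zeta}{\sqrt q}(1-qT),\qquad
\frac{1-t}{1-\zeta^2t}=\bar\zeta z .
\]
With these and $\zeta^{2v+2}=\eps\zeta^{n+2}$, replacing $I$ by $G$ produces
exactly the last two terms of \eqref{Z}. Thus
\[
\frac{(q-1)T^dP(T)}{(1-T)(1-qT)}
=\frac{(1-t)^{n+1}}{1-\zeta z}\,\bigl(-2i\zeta^{v+1}\bigr)\Psi(p).
\]
Up to nonzero constants, the five quantities $1-t$, $1-\zeta z$, $T$, $1-T$ and
$1-qT$ are
\[
p-\zeta,\qquad\frac1{p-\bar\zeta},\qquad\frac{p-\zeta}{p-\bar\zeta},\qquad
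\frac{p+\zeta}{p-\bar\zeta},\qquad\frac{p+\bar\zeta}{p-\bar\zeta}.
\]
This proves \eqref{factor}. Finally $T(1/p)=1/(qT(p))$. By the functional
equation, the numerator $\hat P$ of \eqref{factor} therefore satisfies
$p^{2g}\hat P(1/p)=\eps(-1)^n\hat P(p)$, which gives the last claim.
\end{proof}

\section{Zeros of zeta polynomials from a Mellin transform}

\subsection{Moment conditions}\label{ss:mom}

By \eqref{factor}, $\Psi$ has no real poles and is $O(p^{-n-2})$ at infinity. Put
$\vt_+=\pi-\vp$ and $\vt_-=\vp$.

\begin{theorem}\label{mom}
Let $l$ be an integer such that $\lambda=\pi l/\vt_\pm$ is not an integer and
$-v-1<\lambda<n-v+1$. Then
\begin{equation}\label{moments}
\int_0^\infty p^{v+\lambda}\,\Psi(\pm p)\,dp=-(\mp1)^v\,\pi\,2^{-n}\,(-1)^l .
\end{equation}
\end{theorem}

\begin{proof}
For $0<s<1$, $|\psi|<\pi$ and integers $j\ge1$,
\[
\int_0^\infty\frac{p^{s-1}\,dp}{(1+e^{i\psi}p)^j}
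=e^{-i\psi s}B(s,j-s)=\frac{\pi e^{-i\psi s}}{\sin\pi s}\,\frac{(1-s)_{j-1}}{(j-1)!}.
\]
We apply this to the terms of \eqref{G}, with $\psi=\vp$ or $\psi=\vp-\pi$, and
use $\Psi(\pm p)=\operatorname{Im}\bigl(\zeta^{v+1}G(\pm\zeta p)\bigr)$. With
$s=\lambda+v+1$ and the real polynomial
$Q(s)=\sum_j\alpha_j(1-s)_{j-1}/(j-1)!$ we obtain
\[
\int_0^\infty p^{s-1}\Psi(\pm p)\,dp=\frac{(\pm1)^v\,\pi}{\sin\pi\lambda}
\Bigl(Q(s)\sin\vt_\pm\lambda-(-1)^v2^{-n}\sin\vt_\mp\lambda\Bigr).
\]
The left-hand side is analytic for $0<\operatorname{Re}s<n+2$, so the formula
continues to this strip. If $\vt_\pm\lambda=\pi l$, the term with $Q$ vanishes
and $\sin\vt_\mp\lambda=(-1)^l\sin\pi\lambda$.
\end{proof}

We next list the admissible $l$. Put $b_\pm=\lceil(v+1)\vt_\pm/\pi\rceil-1$. In
case (a) of Theorem~\ref{structure} let $K_+=k-a$ and $K_-=a$, so that
$\lambda=kl/K_\pm$. In case (b) let $K_\pm$ be any integers larger than $b_\pm$.
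In both cases $0\le b_\pm<K_\pm$, and \eqref{moments} holds for all $l$ in the
set $S_\pm=S(K_\pm,L,b_\pm)$, where
\[
S(K,L,b)=\{l\in\mathbb Z:\ -b\le l\le KL+b,\ K\nmid l\}.
\]
This set has $(K-1)L+2b$ elements. Let $\eta=1$ if $(v+1)\vp/\pi$ is an integer
and $\eta=0$ otherwise. Then $b_++b_-=v-\eta$, and so
\begin{equation}\label{size}
|S_+|+|S_-|=n-2L-2\eta .
\end{equation}

\begin{remark}
In case (a) the functions $p^{v+\lambda}$ are the $K-1$ weights $p^{v+kr/K}$,
$1\le r<K$, multiplied by powers of $p^k$. These weights differ by non-integer
powers, as the Jacobi-Pi\~neiro weights do. If the right-hand side of
\eqref{moments} were zero, we would have multiple orthogonality with respect to a
Chebyshev system, and the zeros could be counted at once. Counting the sign
changes of $(-1)^l$ instead loses one zero at each omitted multiple of $K$. We
recover these zeros by passing to divided differences.
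\end{remark}

\subsection{Zeros on the critical circle}\label{ss:circle}

\begin{theorem}\label{main}
Let $q>1$ and let $W$ be an extremal even enumerator. Then
$d=2\lfloor L/2\rfloor+2$, and $P$ has at least $\deg P-2$ distinct zeros on the
critical circle. A zero off this circle is real.

If $q=1/\cos^2(\pi/k)$ with an integer $k\ge3$, then all zeros of $P$ are simple
and lie on the critical circle. They satisfy $\pi/k\le|\arg T|\le\pi$, except for
the zero $T=q^{-1/2}$, which occurs when $L$ is odd.
\end{theorem}

Two lemmas on sign changes prepare the proof. The first is a form of Descartes'
rule, proved by the classical arguments of Laguerre and Fekete
\cite[Part V]{PS}. We write $m[x_0,\ldots,x_r]$ for a divided difference.

\begin{lemma}\label{descartes}
Let $\delta\in\{0,1\}$ and $0\le x_0<\cdots<x_{N-1}$. Let $f\not\equiv0$ be real
and continuous on $(0,\infty)$, and suppose that
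\[
m(x)=\int_0^\infty f(\tau)E(x,\tau)\,d\tau,\qquad
E(x,\tau)=\sum_{r=0}^\infty\frac{x^r\tau^{2r+\delta}}{(2r+\delta)!},
\]
converges absolutely at $x=x_{N-1}$. If the numbers $(-1)^rm[x_0,\ldots,x_r]$,
$0\le r<N$, are all nonnegative or all nonpositive, then $f$ changes sign at
least $N-1$ times.
\end{lemma}

\begin{proof}
Suppose that $f$ has $s<N-1$ sign changes. The functions $E(x_j,\cdot)$ are
linearly independent on every interval. Add to $f$ a small continuous function
supported in a compact interval where $f\ne0$. In this way the vector
$(m(x_j))_j$ can be moved in any direction without changing the signs of $f$. So
we may assume that the divided differences alternate strictly.

The series $m(x)=\sum_rm_rx^r$ converges at all $x_j$, so the divided
differences of a long partial sum also alternate strictly. Horner's scheme
computes them, as the first $N$ entries of a list, from the list of coefficients.
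Each step adds to one entry $x_j\ge0$ times the next entry, and such a step never
increases the number of sign changes. Hence $(m_r)$ has at least $N-1$ sign
changes. Choose $r_0<\cdots<r_{s+1}$ such that the $m_{r_j}$ alternate strictly.

Take a nontrivial linear combination of the powers $\tau^{2r_j+\delta}$,
$0\le j\le s$, that vanishes at the $s$ points where $f$ changes sign. By
Descartes' rule these zeros are simple, there are no other positive zeros, and
the coefficients alternate strictly. Normalize the combination so that its
product with $f$ is nonnegative. The integral of this product is positive, and it
is a sum of terms of one sign. Therefore $m_{r_s}$ has the sign of $f$ near
infinity. The same argument with $1\le j\le s+1$ gives this sign to
$m_{r_{s+1}}$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
Let $L\ge0$ and $0\le b<K$ be integers, and put $S=S(K,L,b)$ and $c=KL/2$. Let
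$f$ be real and continuous on $\mathbb R$ with $f(-\tau)=(-1)^{KL}f(\tau)$.
Suppose that
\[
\int_{-\infty}^\infty e^{(l-c)\tau}f(\tau)\,d\tau=(-1)^l,\qquad l\in S,
\]
with absolute convergence. Then $f$ has at least $|S|-1-\chi$ distinct zeros.
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. Let $\delta\in\{0,1\}$ be the parity of $KL$.
The set $S-c$ is symmetric about $0$. Let $\xi_0<\cdots<\xi_{N-1}$ be its
nonnegative elements and put $x_j=\xi_j^2$. In the notation of
Lemma~\ref{descartes},
\[
2m(x_j)=(-1)^{c+\xi_j}\,\xi_j^{-\delta},
\]
where the last factor is $1$ if $\delta=0$.

Fix $r$. Let $S_r=\{l\in S:|l-c|\le\xi_r\}$ and
$\Omega(x)=\prod_{l\in S_r}(x-l)$. Then
\begin{equation}\label{dd}
2m[x_0,\ldots,x_r]=\sum_{j=0}^r\frac{2m(x_j)}{\prod_{j'\ne j}(x_j-x_{j'})}
=\sum_{l\in S_r}\frac{(l-c)^\chi(-1)^l}{\Omega'(l)} .
\end{equation}
To check the second equality, note that $l$ and $2c-l$ give equal terms. If
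$c\notin S$, then $\Omega'(c+\xi_j)=2\xi_j\prod_{j'\ne j}(x_j-x_{j'})$ and
$\chi+\delta=1$. If $c\in S$, then $\chi=\delta=0$ and $\xi_0=0$, and
$\Omega'(c+\xi_j)$ equals the product for $j=0$ and twice the product for
$j\ge1$.

Let $R=2\xi_r$, and let $\gamma$ be the number of multiples of $K$ in
$[c-\xi_r,c+\xi_r]$. Then $\gamma\equiv\chi\pmod2$. After subtracting $c$, these
multiples are the zeros of
\[
\Pi(\xi)=\prod_{j=0}^{\gamma-1}\Bigl(\xi-K\bigl(j-\tfrac{\gamma-1}2\bigr)\Bigr).
\]
The next multiple is $c+K(\gamma+1)/2$. Hence
$\nu=K(\gamma+1)/2-\xi_r-1$ is a nonnegative integer. Inserting the missing
factors in $\Omega'$, we can write \eqref{dd} as
\begin{equation}\label{binom}
\frac{(-1)^{c+\xi_r}}{R!}\sum_{\xi}\binom R{R/2+\xi}\,\xi^\chi\,\Pi(\xi),
\end{equation}
where $\xi$ runs from $-R/2$ to $R/2$ in steps of $1$.

The substitution $1+y=e^{2K\tau}$ in
$\binom x\gamma=\operatorname{Res}_{y=0}(1+y)^xy^{-\gamma-1}$ shows that
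$\Pi(\xi)$ is a positive constant times
$\operatorname{Res}_{\tau=0}e^{2\xi\tau}(\sinh K\tau)^{-\gamma-1}$. So the sum in
\eqref{binom} is a positive multiple of
\[
\operatorname*{Res}_{\tau=0}\frac{(\tanh\tau)^\chi(\cosh\tau)^R}{(\sinh K\tau)^{\gamma+1}} .
\]
With $u=\tanh\tau$ we have
\[
\sinh K\tau=(\cosh\tau)^K\,Ku\prod_{0<j<K/2}\Bigl(1+u^2\cot^2\frac{\pi j}K\Bigr).
\]
The residue is therefore a positive multiple of
\[
[u^{\gamma-\chi}]\ (1-u^2)^\nu
\prod_{0<j<K/2}\Bigl(1+u^2\cot^2\frac{\pi j}K\Bigr)^{-\gamma-1}.
\]
This is a power series in $-u^2$ with nonnegative coefficients. Let
$h=(\gamma-\chi)/2$, which is the number of multiples of $K$ in $(c,c+\xi_r]$. We
have shown that
\[
(-1)^{c+\xi_r-h}\,m[x_0,\ldots,x_r]\ge0 .
\]
The exponent $c+\xi_r-h$ increases by exactly one when $r$ does. By
Lemma~\ref{descartes}, $f$ has at least $N-1$ positive zeros, and so at least
$2N-2+\delta$ real zeros. If $c\notin S$, then $2N=|S|$ and $\delta=1-\chi$. If
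$c\in S$, then $2N=|S|+1$ and $\delta=\chi=0$. Both cases give $|S|-1-\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $f_\pm(\tau)=p^{n/2+1}\Psi(\pm p)$ with $p=e^{\tau\vt_\pm/\pi}$. By
Theorem~\ref{transform}, $f_+$ has parity $\eps(-1)^n=(-1)^{K_+L}$ and $f_-$ has
parity $\eps=(-1)^{K_-L}$. By Theorem~\ref{mom}, a real multiple of $f_\pm$
satisfies the conditions of Lemma~\ref{count} with $S=S_\pm$. So $\Psi$ has at
least $|S_+|-1-\chi$ positive zeros and at least $|S_-|-1-\chi$ negative zeros.

If $\eta=1$, then also $\Psi(0)=G(0)\sin((v+1)\vp)=0$. In that case $P$ vanishes
at $T(0)$ and at its complex conjugate $T(\infty)$. By \eqref{factor} and
\eqref{size}, $P$ has at least
\begin{equation}\label{total}
n-2L-2\chi-2
\end{equation}
distinct zeros on the critical circle. On the other hand
$\deg P=n+2-2d\le n-2L-2\chi$ by \eqref{facts}.

Now let $\vp=\pi/k$. Then $K_-=1$ and $S_-$ is empty, so the negative axis
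contributed $-1-\chi$ to \eqref{total}. In fact it contributes at least $1-\chi$,
because for odd $L$ the function $f_-$ is odd and $\Psi(-1)=0$. We gain two, and
find $n-2L-2\chi$ distinct zeros on the circle. These are all the zeros of $P$,
and $d=L+1+\chi=2\lfloor L/2\rfloor+2$. The statement about their arguments
holds because $T(p)$ maps $[0,\infty]$ onto the arc $\vp\le|\arg T|\le\pi$, and
$T(-1)=q^{-1/2}$.

The formula for $d$ holds for every $a$, since $w$ does not depend on $a$. It is
clear in case (b). So \eqref{total} always equals $\deg P-2$. If $T_0$ is a zero
off the circle, the only other such zero is $1/(qT_0)$. Since $\bar T_0$ is a
zero and $|T_0|^2\ne1/q$, we get $\bar T_0=T_0$.
\end{proof}

\subsection{The two exceptional zeros}\label{ss:exc}

\begin{theorem}\label{fail}
Let $q>1$ be not of the form \eqref{good}. There are constants $n_0$ and
$\kappa<1$, depending only on $q$, with the following property. For every
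extremal even enumerator of length $n\ge n_0$, the polynomial $P$ has exactly two
zeros off the critical circle. They are real and have the form $T_0$ and
$1/(qT_0)$ with $|T_0-1|\le\kappa^n$.
\end{theorem}

\begin{proof}
Since $P(1)=1$, we have $P'(1)=\sum1/(1-T_j)$, summed over the at most $n$ zeros
of $P$. By Theorem~\ref{main} it suffices to show that $|P'(1)|$ grows at least
exponentially with $n$. All implied constants below depend only on $q$.

Suppose first that $\vp/\pi$ is irrational, so that $W=(x^2+(q-1)y^2)^v$.
Multiply \eqref{Z} by $1-T$, differentiate at $T=1$ and use \eqref{chord}. This
gives $P'(1)=J_v-2+q/(q-1)$, where
\[
J_v=(2v+1)\int_0^1\bigl(1+(q-1)r^2\bigr)^v\,dr-\frac{q^{v+1}}{q-1}.
\]
Integration by parts yields
\[
J_v=\frac{2v}{2v-1}J_{v-1}+\frac{q^v}{(q-1)(2v-1)} .
\]
With $c_v=\prod_{j=1}^v2j/(2j-1)\in[1,2v]$ it follows that
$J_v/c_v\ge J_0+q^v/(4v^2(q-1))$. This is the required growth.

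Now let $\vp=\pi a/k$ with $2\le a<k/2$. We compare $W$ with the enumerator that
has the same $k,L,v$ and $a=1$, and we indicate the value of $a$ by a subscript.
Both enumerators have the same transform $G$. Put $H(t)=t^{v+1}G(t)$ and
$\omega=e^{2\pi i/k}$. By \eqref{Psi},
\[
\Delta_a(t):=H(\omega^at)-H(t)=2i\,p^{v+1}\Psi_a(p),\qquad p=e^{i\pi a/k}t ,
\]
and the definition of $\Delta_a$ gives
\begin{equation}\label{cocycle}
\Delta_a(t)=\sum_{j=0}^{a-1}\Delta_1(\omega^jt).
\end{equation}
For $a=1$ the point $t=-\omega^j$ corresponds to $p=-e^{i\psi_j}$, where
$\psi_j=(2j+1)\pi/k$. We have
\[
\pi/k=\psi_0<\psi_1<\cdots<\psi_{a-1}<\pi-\pi/k .
\]
So $\Delta_1$ has a simple pole at $t=-1$, with residue $\rho\ne0$ say, and it is
regular at $-\omega^j$ for $1\le j<a$.

Let $D_a$ be the logarithmic derivative of $(t+1)\Delta_a(t)$ at $t=-1$. This
point corresponds to $T=1$. By \eqref{factor}, $D_a$ is a fixed nonzero multiple
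of $P_a'(1)$, plus $O(n)$. In particular $D_1=O(n)$ by Theorem~\ref{main}. From
\eqref{cocycle},
\begin{equation}\label{Da}
D_a=D_1+\sum_{j=1}^{a-1}\frac{\Delta_1(-\omega^j)}{\rho}.
\end{equation}
By \eqref{factor} and Theorem~\ref{main}, $\Delta_1$ is a constant multiple of
\[
\frac{p^{v+1}(p+1)^{1-\chi}}{p^2+2p\cos(\pi/k)+1}\,F(p),\qquad
F(p)=\frac{\prod_\ell(p-p_\ell)}{(p^2-2p\cos(\pi/k)+1)^{n+1-d}},
\]
with at most $2g$ numbers $p_\ell\ge0$. Hence the modulus of the $j$th term in
\eqref{Da} lies between two positive constants times
$|F(-e^{i\psi_j})/F(-e^{i\psi_0})|$.

For $0\le j\le a-2$ put $\theta_j=(1+\cos\psi_{j+1})/(1+\cos\psi_j)<1$, and pass
from $p=-e^{i\psi_j}$ to $p=-e^{i\psi_{j+1}}$. Each factor
$|p-p_\ell|^2=1+p_\ell^2+2p_\ell\cos\psi$ is multiplied by at least $\theta_j$.
The factor $|p^2-2p\cos(\pi/k)+1|=2(\cos\psi+\cos(\pi/k))$ is multiplied by at
most $\theta_j$. So $|F|$ is multiplied by at least
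\[
\theta_j^{\,g-(n+1-d)}=\theta_j^{-n/2}.
\]
For large $n$ the last term in \eqref{Da} therefore dominates all others and is
exponentially large. The same then holds for $|P_a'(1)|$.
\end{proof}

In some families no restriction on the length is needed.

\begin{corollary}\label{odd}
Let $\vp=\pi a/k$ with $a$ even. Then every extremal even enumerator of odd
length has a zero $T_0>1$ of its zeta polynomial.
\end{corollary}

\begin{proof}
Here $k$ and $L$ are odd. By \eqref{Z} and the functional equation, the leading
coefficient of $P$ has the sign of $\eps A_d$. The sign of $A_d$ does not depend
on $a$, because $A_d/\tan^d\vp$ is determined by $w$. For $a=1$ we have
$\eps=-1$, $P(1)=1$, and no zeros in $[1,\infty)$. Hence $A_d<0$. For even $a$ we
have $\eps=1$, so $P(T)$ is negative for large $T$, while $P(1)=1$.
\end{proof}

\section{Special cases}\label{s:cases}

The values of $q$ mentioned in the introduction correspond to the following
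angles.
\[
\begin{array}{c|ccccccc}
k&3&4&5&6&8&10&12\\ \hline
a=1&4&2&6-2\sqrt5&\frac43&4-2\sqrt2&2-\frac25\sqrt5&8-4\sqrt3\\[2pt]
a\ge2&&&6+2\sqrt5&&4+2\sqrt2&2+\frac25\sqrt5&8+4\sqrt3
\end{array}
\]
In the last row, $a=2,3,3,5$ from left to right.

\begin{itemize}
\item {\bf The row $a=1$:} All extremal enumerators, of either sign and any
length, satisfy the Riemann hypothesis. This settles the families
$q=2,4,\frac43$ of \cite{Ch4}, and extends to all lengths the examples with
$k=5,8,10,12$ in \cite{Ch2}. For $\eps=1$ the cases $k=3,4$ are the classical
Types IV and I, so the results of \cite{D4,Ok} on zeros are included.

\item {\bf The row $a\ge2$:} The counterexamples of \cite{Ch2} were detected by a
real zero. Theorem~\ref{main} shows that no other kind of failure is possible,
and Theorem~\ref{fail} shows that it occurs for all large lengths. For
$q=6+2\sqrt5$ it occurs for every odd length, by Corollary~\ref{odd}.

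\item {\bf The case $L=1$, $v=0$:} Here $W=(X^k+Y^k)/2$ and
$\beta_j=q^{j/2}\cos j\vp$, so that
\[
P(T)=-\sum_{j=1}^{k-1}q^{j/2}\cos(j\vp)\,T^{j-1}.
\]
For $q=\frac43$ this is $(4T^2-3)(4T^2+2T+3)/9$, with all zeros on the critical
circle. For $q=4+2\sqrt2$ four of the six zeros are on the circle, and
$T_0\approx0.997$. Both agree with the computations in \cite{Ch2}.
\end{itemize}

\section{Conclusion}

For even enumerators, extremality forces all but two zeros of the zeta polynomial
onto the critical circle. The last two stay there for all lengths precisely when
$4/q=4\cos^2(\pi/k)$. Both statements come from the single transform $G$: its
moments give the zeros on the circle, and its independence of $a$ turns the
positive result for $a=1$ into the negative result for the conjugate values.

We have not computed the smallest admissible $n_0$ in Theorem~\ref{fail}. We
have also not considered extremality among enumerators whose weights are all
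divisible by an integer larger than two. There the symmetry group is not
dihedral, and Theorem~\ref{structure} does not apply.

\end{document}
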